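\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\Large Optimal error estimates for a modified exponential Euler method\\
for the stochastic heat equation with Lipschitz drift\\ and rough initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
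We determine the strong convergence order of the modified exponential Euler method, with spectral Galerkin or collocation discretization in space, for
\[
\dd u-\Delta u\,\dd t=f(u)\,\dd t+\dd W(t).
\]
For one-dimensional space-time white noise, the temporal order is exactly one, with no $\varepsilon$ or logarithmic loss, for every globally Lipschitz $f$ and all initial data in $\dot H^\beta$ with $\beta>-2$. The same holds in every dimension for trace-class noises, and for $d\ge2$ for all power-law noises with function-valued solutions. For a general noise of regularity $\alpha\in(0,1]$, the order is $(1+\alpha)/2$. On a cube it rises to $\min\{1,\alpha+\frac12\}$ if $f'$ is Lipschitz, with a logarithmic factor at $\alpha=\frac12$. Each rate, including the logarithm, is matched by a lower bound for all methods that sample the stochastic convolution at prescribed times.
\end{abstract}

\section{Introduction}

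This article concerns the strong approximation of the problem
\begin{equation}\label{spde}
\dd u+Au\,\dd t=f(u)\,\dd t+\dd W(t)\quad\text{for } t\in(0,T],\qquad u(0)=u^0,
\end{equation}
in a bounded domain $\cO\subset\R^d$, $d\ge1$. Here $A=-\Delta$ is the Dirichlet Laplacian, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ and orthonormal eigenfunctions $\phi_k$, and $f:\R\to\R$ acts pointwise. The noise is
\[
W(t)=\sum_{k\ge1}\sqrt{\mu_k}\,\phi_kW_k(t),
\]
where $\mu_k\ge0$ and the $W_k$ are independent Brownian motions with respect to a normal filtration $(\cF_t)$. It is of trace class if $\sum_k\mu_k<\infty$, and it is space-time white noise if $\mu_k\equiv1$. A mild solution is an adapted process with
\begin{equation}\label{mild}
u(t)=\underbrace{e^{-tA}u^0+\int_0^te^{-(t-s)A}f(u(s))\,\dd s}_{=:v(t)}
+\underbrace{\int_0^te^{-(t-s)A}\,\dd W(s)}_{=:Z(t)} .
\end{equation}

The exponential Euler method of Jentzen \& Kloeden \cite{JK} samples $Z$ exactly and freezes $f(u)$ on each time step. Their first-order analysis excludes nonlinear pointwise drifts. For such drifts, Wang \& Qi \cite{WQ} obtained temporal order $1$ for trace-class noise and $\frac12-\varepsilon$ for white noise. Gui, Li \& Wang \cite{GLW} modified the first step and used graded stepsizes as in \cite{LM}. With maximal stepsize of order $\tau$ and $M$ modes per direction, they proved
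\begin{equation}\label{old}
\|U_M^n-u(t_n)\|_{L^2(\Omega;L^2(\cO))}\le C\tau^\alpha+CM^{-\alpha}t_n^{-\frac{\alpha-\beta}2}
\end{equation}
for $u^0\in L^4(\Omega;\dot H^\beta)$, $-1<\beta\le\alpha$, under a boundedness condition on $f''$. The parameter $\alpha\in(0,1]$ measures the regularity of the noise and equals $\frac12$ for white noise. Nonsmooth data for other discretizations are studied in \cite{NT1,NT2}.

The best temporal rate known for white noise is due to Djurdjevac, Gerencs\'er \& Kremp \cite{DGK}. On the one-dimensional torus, for $f\in C_b^2$ and $u^0\in C^{1/2}$, they proved the error bound $O(\tau^{1-\varepsilon}+M^{-1/2+\varepsilon})$, uniformly in space and time. They also gave a mean-square lower bound $c(\tau+M^{-1/2})$ for $f(u)=u$. Anzeletti, Gerencs\'er \& Kremp \cite{AGK} designed a different scheme, based on point values of $Z$, whose error at the grid points is $O(\tau^{1-\varepsilon}+M^{-3/2+\varepsilon})$. Its temporal rate has the same loss, and it also requires a twice differentiable $f$ and regular data.

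We show that for white noise the lower bound is attained:
\begin{equation}\label{new}
\|U_M^n-u(t_n)\|_{L^p(\Omega;L^2(\cO))}\le C\tau+CM^{-\frac12}t_n^{-\frac14+\frac\beta2},\qquad 2\le p<\infty .
\end{equation}
This holds for every globally Lipschitz $f$ and $-\frac32\le\beta\le\frac12$. Temporal order one persists for all $\beta>-2$, and this range cannot be enlarged. We also find the optimal temporal rate for every $\alpha\in(0,1]$; see Table \ref{tab}. In particular, in the one-dimensional setting of \cite{GLW} and with nondecreasing stepsizes, the optimal order is $\min\{1,\alpha+\frac12\}$ rather than $\alpha$, up to a necessary logarithm at $\alpha=\frac12$ that is absent for white noise.

The main task is to estimate a quadrature error for $f(u)$. We decompose it by conditioning at dyadic time lags and freezing $v$ at each lag. This idea comes from the stochastic sewing lemma of L\^e \cite{Le} and its numerical applications \cite{BDG,DGK}. Three further ingredients give the sharp rates.
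\begin{enumerate}
\item We first pass from the rectangle rule to the trapezoidal rule. The difference telescopes, and the trapezoidal error is summable over the lags. Both rules are familiar from the theory of occupation time functionals \cite{Al,AC}.
\item The Gaussian smoothing of $f$ is estimated pointwise in $x$, relative to the local variance. This needs neither $f''$ nor nondegeneracy of the noise.
\item The martingale terms are estimated in Hilbert--Schmidt norms through the positivity of the heat kernel, which avoids product estimates in Besov spaces.
\end{enumerate}

Section \ref{sec:main} states the assumptions, the method and the results. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:concl} lists what is not covered, and the Appendix contains the regularity estimates.

\section{Main results}\label{sec:main}

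\subsection{Basic notations}

The norm and inner product of $L^2(\cO)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. For $s\in\R$, the space $\dot H^s$ has the norm $(\sum_k\lambda_k^s(g,\phi_k)^2)^{1/2}$, which for $s=1$ is $\|\nabla g\|$. We use the standard facts that $\lambda_k\sim k^{2/d}$, that $\|A^se^{-tA}g\|\le Ct^{-s}\|g\|$ for $s\ge0$, and that $e^{-tA}$ has a nonnegative symmetric kernel $G_t(x,x')$. For $q\ge2$ put
\[
\|g\|_q=\|g\|_{L^q(\Omega;L^2(\cO))},\qquad [g]_q=\|g\|_{L^2(\cO;L^q(\Omega))} .
\]
Minkowski's inequality gives $\|g\|_q\le[g]_q$. Both $e^{-tA}$ and $\E_r:=\E[\,\cdot\,|\cF_r]$ are contractions in both norms; for $e^{-tA}$ and $[\cdot]_q$ this follows from $G_t\ge0$.

Fix $p\in[2,\infty)$. For a random operator $B$, let
$\tn B^2=\|\sum_k\mu_k\|B\phi_k\|^2\|_{L^{p/2}(\Omega)}$.
For predictable $B$, the Burkholder--Davis--Gundy inequality \cite{DZ} and Minkowski's inequality give
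\begin{equation}\label{bdg}
\Big\|\int_0^TB(r)\,\dd W(r)\Big\|_p^2\le C\int_0^T\tn{B(r)}^2\,\dd r .
\end{equation}
Functions are identified with multiplication operators. The constants $c,C>0$ depend only on $\cO$, $T$, $p$, the quantities $\alpha,\beta,K,L,\|u^0\|_{L^p(\Omega;\dot H^\beta)}$ below, and the constants in \eqref{mesh}. We write $a\sim b$ for $cb\le a\le Cb$.

\subsection{Assumptions on the nonlinearity and noise}

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(1)] $|f(0)|\le L$ and $|f(z)-f(z')|\le L|z-z'|$ for $z,z'\in\R$.
\item[(2)] For some $\alpha\in(0,1]$, we have $\sum_k\mu_k\min\{t,\lambda_k^{-1}\}\le Kt^\alpha$ for all $t>0$.
\item[(3)] $u^0\in L^p(\Omega;\dot H^\beta)$ is $\cF_0$-measurable, with $\beta\in(-2,\alpha]$.
\end{enumerate}
\end{assumption}

Since $\E\|Z(t)\|^2\sim\sum_k\mu_k\min\{t,\lambda_k^{-1}\}$, item (2) is equivalent to $\|Z(t)\|_2\le Ct^{\alpha/2}$ on $(0,T]$. This is the first noise condition in \cite{GLW}; the Besov condition imposed there is not needed. For $h>0$, item (2) implies
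\begin{gather}
\sum_k\mu_ke^{-h\lambda_k}\le Kh^{\alpha-1},\qquad
\sum_{\lambda_k\le1/h}\mu_k\le Kh^{\alpha-1},\qquad
\sum_{\lambda_k\ge1/h}\frac{\mu_k}{\lambda_k}\le Kh^\alpha,\label{N1}\\
\|Z(t+h)-Z(t)\|_p+\|(I-e^{-hA})Z(t)\|_p+h^{\frac12}\|\nabla e^{-hA}Z(t)\|_p\le Ch^{\frac\alpha2}.\label{N2}
\end{gather}
Here we used $he^{-h\lambda}\le\min\{h,\lambda^{-1}\}$, the bound $\E(Z(t),\phi_k)^2\le\mu_k/\lambda_k$, and the equivalence of Gaussian moments.

Each of the following two optional conditions improves the rate.
\begin{itemize}
\item[(P)] \emph{Power-law bound:} $\mu_k\le K\lambda_k^{1-\alpha-d/2}$ for all $k$.
\item[(S)] \emph{Smoother drift on a cube:} $\cO=(0,1)^d$, the $\phi_k$ are the products of sines, and $f'$ is Lipschitz with constant $L$.
\end{itemize}
Trace-class noises satisfy Assumption \ref{ass}\,(2) with $\alpha=1$. One-dimensional white noise satisfies it, together with (P), with $\alpha=\frac12$. The hypotheses of the one-dimensional theorem of \cite{GLW} imply (S), as one sees by testing their condition on $f''$ with constants. The \emph{rate function} $\varrho$ is defined in Table \ref{tab}.

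\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & without (P) & with (P)\\
\midrule
without (S) & $\tau^{\frac{1+\alpha}2}$ & $\tau^{\min\{1,\,\frac{1+\alpha}2+\frac d4\}}$\\[4pt]
with (S) & $\tau^{\min\{1,\,\frac12+\alpha\}}$ & $\tau^{\min\{1,\,\frac12+\alpha+\frac d4\}}$\\
\bottomrule
\end{tabular}
\caption{The rate $\varrho(\tau)$. In the second row only, if the two numbers in the minimum are equal, then $\varrho(\tau)=\tau\sqrt{\log(2+1/\tau)}$.}
\label{tab}
\end{table}

In all cases $\varrho$ is increasing, $\varrho(h)/h$ is nonincreasing, and
\begin{equation}\label{rho}
\int_0^h\frac{\varrho(\ell)^2}{\ell^2}\,\dd\ell\le C\frac{\varrho(h)^2}h .
\end{equation}

Put $w(t)=1+t^{\beta/2}$ and $F(t)=f(u(t))$. Well-posedness for singular data is known; see \cite{AJK}. The estimates we need are proved in the Appendix.

\begin{proposition}\label{reg}
Under Assumption \ref{ass}, problem \eqref{spde} has a unique mild solution in $L^1(0,T;L^p(\Omega;L^2(\cO)))$. Moreover, $v\in C^1((0,T];L^p(\Omega;L^2(\cO)))$, and for $0<s<t\le T$ and $0\le r\le t$,
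\begin{gather}
\|v(t)\|_p+\|F(t)\|_p\le Cw(t),\qquad
\|F(t)-F(s)\|_p\le C(1-s/t)^{\frac\alpha2}w(s),\label{R1}\\
\|\nabla v(t)\|_p\le Ct^{\frac{\beta-1}2},\qquad
\|\partial_tv(t)\|_p\le Ct^{\frac\beta2-1},\label{R2}\\
[v(t)-\E_rv(t)]_{2p}\le C(t-r).\label{R3}
\end{gather}
\end{proposition}

\subsection{The numerical method}

Let $0=t_0<\dots<t_N=T$, $I_j=[t_{j-1},t_j]$ and $\tau_j=t_j-t_{j-1}$. We require
\begin{equation}\label{mesh}
\tau_1\le\tau_2\le\dots\le\tau_N,\qquad \tau_j\sim t_j^\gamma\tau,\qquad 0\le\gamma<1,\qquad \gamma>-\beta/2 .
\end{equation}
The standard graded mesh $t_j=T(j/N)^{1/(1-\gamma)}$, with $\tau=1/N$, is an example. Then $\tau_1\sim\tau^{1/(1-\gamma)}$, $N\sim1/\tau$, and
\begin{gather}
t_{j-1}\sim t_j,\quad\tau_{j-1}\sim\tau_j\quad(j\ge2),\qquad
\tau_jw(t_j)\le C\tau,\qquad
\sum_j\tau_jt_j^{\theta-1}\le C_\theta\quad(\theta>0),\label{M1}\\
cm\tau_j\le t_j-t_{j-m}\le m\tau_j\qquad(1\le m\le j).\label{M2}
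\end{gather}
Indeed, $\tau\le Ct_1^{1-\gamma}$ gives $t_j/t_{j-1}-1\le C(t_j/t_{j-1})^\gamma$, so this ratio is bounded, and \eqref{M1} follows. The lower bound in \eqref{M2} is clear if $t_{j-m}\ge t_j/2$. Otherwise it follows from $m\le j\le C\tau^{-1}\int_0^{t_j}s^{-\gamma}\dd s\le Ct_j/\tau_j$.

Let $P_M$ be the orthogonal projection onto $S_M=\mathrm{span}\{\phi_1,\dots,\phi_{M^d}\}$, and let $\chi\in\{0,1\}$. The method reads
\begin{equation}\label{scheme}
\begin{aligned}
U_M^1&=e^{-\tau_1A}P_Mu^0+\chi P_MZ(t_1),\\
U_M^n&=e^{-\tau_nA}U_M^{n-1}+\int_{I_n}e^{-(t_n-s)A}f_M(U_M^{n-1})\,\dd s+P_M\int_{I_n}e^{-(t_n-s)A}\,\dd W(s),\quad n\ge2 .
\end{aligned}
\end{equation}
The choice $\chi=0$ is the method of \cite{GLW}, while $\chi=1$ keeps the noise in the first step. The \emph{Galerkin} method uses $f_M(V)=P_Mf(V)$. On $\cO=(0,1)$, the \emph{collocation} method uses
\[
f_M(V)=I_M^*[f(V)-f(0)]+f(0)P_M1,
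\]
where $I_M^*$ is sine interpolation at the nodes $m/(M+1)$, $1\le m\le M$.

\begin{theorem}\label{thm1}
Let Assumption \ref{ass} and \eqref{mesh} hold, and put $\kappa=\min\{\alpha,2+\beta\}$. Then, for $1\le n\le N$, the Galerkin method satisfies
\begin{equation}\label{main}
\|U_M^n-u(t_n)\|_p\le C\varrho(\tau)+CM^{-\kappa}+\|(I-P_M)e^{-t_nA}u^0\|_p+C(1-\chi)\tau_1^{\frac12}t_n^{-\frac{1-\alpha}2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
On $\cO=(0,1)$, estimate \eqref{main} also holds for the collocation method. In the single case $(\alpha,\beta)=(1,-1)$, the term $M^{-\kappa}$ is multiplied by $\log(1+M)$.
\end{theorem}

\begin{remark}
The third term in \eqref{main} is at most $CM^{-\kappa}t_n^{-(\kappa-\beta)/2}$. The last term is at most $C\min\{\tau^\alpha,\tau t_n^{-(1-\alpha)/2}\}$ if $\gamma\ge\frac12$, and at most $C\tau$ if $\gamma\ge1-\frac\alpha2$. Hence \eqref{main} implies \eqref{old} for nondecreasing stepsizes. For white noise it gives \eqref{new} if $\chi=1$ or $\gamma\ge\frac34$. The temporal tests in \cite{GLW} take $M=N$, so the spatial error hides the higher temporal order.
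\end{remark}

\begin{remark}
If $\beta>0$, uniform stepsizes are allowed. Including the drift in the first step then changes $U_M^1$ by $O(\tau)$, so the proof also covers the unmodified method of \cite{JK}. For white noise, the proof of Theorem \ref{thm1} applies equally on the torus, which is the setting of \cite{DGK}. One uses $H^\beta$ in place of $\dot H^\beta$ and reads $\min\{t,\lambda_k^{-1}\}=t$ for the constant mode.
\end{remark}

When $u^0=0$, the solution of \eqref{scheme} is a function of $Z(t_1),\dots,Z(t_N)$. The next result applies to every such function.

\begin{theorem}\label{thm3}
Let $\cO=(0,1)^d$ with the product sine basis, $u^0=0$, and
\[
\epsilon^2=\sum_k\frac{\mu_k}{\lambda_k}\in(0,\infty),\qquad f(z)=\sqrt{\epsilon^2+z^2}-\epsilon .
\]
There are $c,\Lambda_0>0$, depending only on $d$ and $T$, such that for any deterministic $t_1,\dots,t_N\in[0,T]$ and any $L^2(\cO)$-valued measurable function $Y$ of $Z(t_1),\dots,Z(t_N)$,
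\begin{equation}\label{lower}
\|u(T)-Y\|_2\ge\frac c{\epsilon N}\Big(\sum_{\Lambda_0\le\lambda_k\le N}\frac{\mu_k^2}{\lambda_k}\Big)^{\frac12}.
\end{equation}
\end{theorem}

Section \ref{sec:sharp} deduces that every entry of Table \ref{tab} is optimal, and shows that $\kappa$ and the range $\beta>-2$ are optimal as well.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:upper}

\subsection{Gaussian smoothing estimates}

Define
\[
\varsigma_\ell(x)^2=\E Z(\ell,x)^2=\sum_k\mu_k\phi_k(x)^2\int_0^\ell e^{-2\lambda_k\theta}\,\dd\theta,
\qquad\text{so that}\quad\|\varsigma_\ell\|^2\le K\ell^\alpha .
\]
Given $\cF_r$, the variable $Z(t,x)$, $t>r$, is Gaussian with mean $(e^{-(t-r)A}Z(r))(x)$ and variance $\varsigma_{t-r}(x)^2$. Conditional expectations of functions of $Z(t,x)$ always mean the corresponding Gaussian integrals.

\begin{lemma}\label{gauss}
For $0\le r<t\le T$ there is a random field $\Xi_{r,t}\ge0$, with $\|\Xi_{r,t}(x)\|_{L^{2p}(\Omega)}\le C$ for almost every $x$, that has the following property. If $g(z)=g(\omega,x,z)$ is $\cF_r$-measurable in $\omega$ and bounded or Lipschitz in $z$, then for $m=1,2$,
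\[
|\partial_t^m\E_rg(Z(t,x))|\le(t-r)^{-m}\,\Xi_{r,t}(x)\min\big\{\sup\nolimits_z|g|,\ \mathrm{Lip}_z(g)\,\varsigma_{t-r}(x)\big\}.
\]
\end{lemma}

\begin{proof}
If $\varsigma_T(x)=0$, then $Z(\cdot,x)=0$ and there is nothing to prove. So fix $x$ with $0<\varsigma_T(x)<\infty$, and put $\ell=t-r$, $\varsigma=\varsigma_\ell(x)>0$ and $\bar z=(e^{-\ell A}Z(r))(x)$. Let $\mathfrak n$ be the standard normal density. Differentiating $\varsigma^{-1}\mathfrak n((\cdot-\bar z)/\varsigma)$ in $t$ gives, for any constant $g_0$,
\[
\ell^m\partial_t^m\E_rg(Z(t,x))=\int_\R\big(g(\bar z+\varsigma z)-g_0\big)\pi_m(z)\mathfrak n(z)\,\dd z .
\]
Here $\pi_m$ is a polynomial, with numerical coefficients, in $z$ and the four quantities
\[
\ell^i\partial_t^i\varsigma/\varsigma,\qquad\ell^i\partial_t^i\bar z/\varsigma\qquad(i=1,2).
\]
For $1\le i\le4$ and $\lambda>0$ we have
\[
\ell^i\lambda^{i-1}e^{-2\ell\lambda}\le C\min\{\ell,\lambda^{-1}\}\le C\int_0^\ell e^{-2\lambda\theta}\,\dd\theta .
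\]
Multiplying by $\mu_k\phi_k(x)^2$, with $\lambda=\lambda_k$, and summing over $k$ gives, for $i=1,2$,
\[
\ell^i|\partial_t^i(\varsigma^2)|\le C\varsigma^2,\qquad
\E|\ell^i\partial_t^i\bar z|^2\le\sum_k\mu_k\phi_k(x)^2\ell^{2i}\lambda_k^{2i-1}e^{-2\ell\lambda_k}\le C\varsigma^2 .
\]
Thus two of the four quantities are bounded, and the other two are centered Gaussian variables with bounded variance. Take $\Xi_{r,t}=\int(1+|z|)(|\pi_1|+|\pi_2|)\mathfrak n\,\dd z$, and choose $g_0=0$ or $g_0=g(\bar z)$.
\end{proof}

Let $f'$ be a Borel version of the derivative of $f$ with $|f'|\le L$. If $y\in L^p(\Omega;L^2(\cO))$ is $\cF_{r'}$-measurable and $r'\le r''$, then
\begin{equation}\label{CO}
(\E_{r''}-\E_{r'})f(y+Z(t))=\int_{r'}^{r''}B_{y,r}(t)\,\dd W(r),\qquad
B_{y,r}(t):=\mathbf 1_{\{t>r\}}\,\E_r[f'(y+Z(t))]\,e^{-(t-r)A}.
\end{equation}
This is the Clark--Ocone formula. To verify it, fix $x$. The process $r\mapsto\E_rZ(t,x)$ is a continuous martingale on $[0,t]$ with bracket $\varsigma_t(x)^2-\varsigma_{t-r}(x)^2$. Apply It\^o's formula to $\int f(y(x)+\E_rZ(t,x)+\varsigma_{t-r}(x)z)\mathfrak n(z)\,\dd z$. The drift terms cancel because Gaussian convolution solves the heat equation.

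The next lemma is the only place where (P) and (S) are used.

\begin{lemma}\label{HS}
There is $\Theta\ge0$ with $\int_0^T\Theta\le C$ such that the following holds. If $0\le r<t\le T$, $\ell=t-r$, and $y\in L^p(\Omega;\dot H^1)$ is $\cF_r$-measurable, then for $\sigma\in(0,T)$ and $m=0,1,2$,
\[
\tn{e^{-\sigma A}\partial_t^mB_{y,r}(t)}^2\le C\ell^{-2m}\Big(\frac{\varrho(\ell)^2}{\ell^2}\Theta(\sigma)+\|\nabla y\|_p^2\Big).
\]
\end{lemma}

\begin{proof}
By Leibniz' rule, $\ell^m\partial_t^mB_{y,r}(t)$ is a linear combination of the operators $b\,(\ell A)^{m-i}e^{-\ell A}$, $0\le i\le m$, where $b=\ell^i\partial_t^i\E_rf'(y+Z(t))$. Lemma \ref{gauss} gives $\|b(x)\|_{L^p(\Omega)}\le C$ for almost every $x$. Since $(\ell\lambda)^{2(m-i)}e^{-2\ell\lambda}\le Ce^{-\ell\lambda}$, it suffices to bound
\[
\mathcal N=\Big\|\sum_k\mu_ke^{-\ell\lambda_k}\|e^{-\sigma A}(b\phi_k)\|^2\Big\|_{L^{p/2}(\Omega)} .
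\]

\emph{Case 1: neither (P) nor (S).} By Minkowski's inequality and \eqref{N1},
\[
\mathcal N\le\sum_k\mu_ke^{-\ell\lambda_k}\int_\cO\|b(x)\|_{L^p(\Omega)}^2\phi_k(x)^2\,\dd x\le C\ell^{\alpha-1},
\]
and we take $\Theta=1$.

\emph{Case 2: (P) without (S).} For $\theta>0$,
\[
\sum_ke^{-\theta\lambda_k}\|e^{-\sigma A}(b\phi_k)\|^2=\iint G_{2\sigma}(x,x')G_\theta(x,x')b(x)b(x')\,\dd x\,\dd x' .
\]
Both kernels are nonnegative. Hence the $L^{p/2}(\Omega)$ norm of this expression is at most
\[
C\iint G_{2\sigma}G_\theta\,\dd x\,\dd x'=C\sum_ke^{-(2\sigma+\theta)\lambda_k}.
\]
Put $\nu=\alpha+\frac d2-1$, so that $\mu_k\le K\lambda_k^{-\nu}$. If $\nu\le0$, use $\mu_ke^{-\ell\lambda_k}\le C\ell^\nu e^{-\ell\lambda_k/2}$ and $\theta=\ell/2$. If $\nu>0$, use $\lambda^{-\nu}=\Gamma(\nu)^{-1}\int_0^\infty\theta^{\nu-1}e^{-\theta\lambda}\dd\theta$ and Minkowski's inequality. In both cases,
\[
\mathcal N\le C\ell^{\min\{\nu,0\}}\Theta(\sigma),\qquad\Theta(\sigma)=\sum_k\lambda_k^{-\max\{\nu,0\}}e^{-2\sigma\lambda_k}.
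\]
Here $\ell^{\min\{\nu,0\}}=\varrho(\ell)^2/\ell^2$, and $\Theta$ is integrable because $1+\nu>d/2$.

\emph{Case 3: (S).} If (P) holds and $d\ge2$, Case 2 already gives the claim with $\varrho(\ell)=\ell$. In the remaining situations put
\[
(\zeta,\Theta_0(\sigma))=(1-\alpha,\,1)\ \text{ without (P)},\qquad
(\zeta,\Theta_0(\sigma))=(\tfrac12-\alpha,\,\sigma^{-\frac12})\ \text{ with (P) and }d=1 .
\]
The fields $\mathbf e_k=\lambda_k^{-1/2}\nabla\phi_k$ are orthonormal, and $|\phi_k|+|\mathbf e_k|\le C$. For $\Lambda\in\{1,4,16,\dots\}$ let $\mathcal K_\Lambda=\{k:\Lambda\le\lambda_k<4\Lambda\}$. For square integrable scalar $g$ and vector-valued $\mathbf g$,
\begin{equation}\label{block}
\sum_{k\in\mathcal K_\Lambda}\mu_k\big(\|e^{-\sigma A}(g\phi_k)\|^2+\|e^{-\sigma A}(\mathbf g\cdot\mathbf e_k)\|^2\big)\le C\Lambda^\zeta\Theta_0(\sigma)\big(\|g\|^2+\|\mathbf g\|^2\big).
\end{equation}
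Without (P), this follows from \eqref{N1}. With (P), it follows from $\mu_k\le C\Lambda^\zeta$ and Bessel's inequality,
\[
\sum_k\|e^{-\sigma A}(g\phi_k)\|^2=\sum_le^{-2\sigma\lambda_l}\sum_k(g\phi_l,\phi_k)^2\le C\sigma^{-\frac12}\|g\|^2,
\]
and in the same way for $\mathbf e_k$. By distinguishing $\zeta>\alpha$, $\zeta=\alpha$ and $\zeta<\alpha$, we also have
\[
S(\ell):=\sum_\Lambda\Lambda^{\zeta-\alpha}e^{-\ell\Lambda/2}\le C\varrho(\ell)^2/\ell^2 .
\]

If $i\ge1$, the Lipschitz bound of Lemma \ref{gauss}, applied to $f'$, gives $\|b\|_p\le C\|\varsigma_\ell\|\le C\ell^{\alpha/2}$. Since $\ell^\alpha e^{-\ell\Lambda}\le C\Lambda^{-\alpha}e^{-\ell\Lambda/2}$, estimate \eqref{block} yields $\mathcal N\le CS(\ell)\Theta_0(\sigma)$.

If $i=0$, then $|b|\le L$, so the modes with $\lambda_k\le1/\sigma$ contribute at most $C\sigma^{\alpha-1}$ by \eqref{N1}. For the other modes let $b_\Lambda=\E_rf'(y+e^{-A/\Lambda}Z(t))$. Then $|b_\Lambda|\le L$. By the chain rule and \eqref{N2}, we can write $\nabla b_\Lambda=\mathbf c_\Lambda+\mathbf d_\Lambda$ with
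\[
|\mathbf c_\Lambda|\le L|\nabla y|,\qquad\|b-b_\Lambda\|_p+\Lambda^{-\frac12}\|\mathbf d_\Lambda\|_p\le C\Lambda^{-\frac\alpha2}.
\]
For $k\in\mathcal K_\Lambda$, the identity $\nabla\cdot\mathbf e_k=-\lambda_k^{1/2}\phi_k$ gives
\[
b\phi_k=(b-b_\Lambda)\phi_k+\lambda_k^{-\frac12}\mathbf d_\Lambda\cdot\mathbf e_k+\lambda_k^{-\frac12}\mathbf c_\Lambda\cdot\mathbf e_k-\lambda_k^{-\frac12}\nabla\cdot(b_\Lambda\mathbf e_k).
\]
By \eqref{block}, the first two terms contribute at most $CS(\ell)\Theta_0(\sigma)$ to $\mathcal N$. The third contributes at most $C\|\nabla y\|_p^2\sum_k\mu_k/\lambda_k\le C\|\nabla y\|_p^2$. Since $\|e^{-\sigma A}\nabla\cdot\mathbf g\|\le C\sigma^{-1/2}\|\mathbf g\|$, the fourth contributes at most $C\sigma^{-1}\sum_{\lambda_k>1/\sigma}\mu_k/\lambda_k\le C\sigma^{\alpha-1}$. The claim follows with $\Theta(\sigma)=\Theta_0(\sigma)+\sigma^{\alpha-1}$.
\end{proof}

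\subsection{The error equation}

Put $\delta^n=U_M^n-P_Mu(t_n)$. Subtracting the projection of \eqref{mild} from \eqref{scheme} gives
\begin{equation}\label{erreq}
\delta^n=\cE_1^n+\cE_2^n+\cE_3^n-P_M\cE_4^n,
\end{equation}
where $\cE_1^n=e^{-(t_n-t_1)A}\delta^1$ and
\begin{align*}
\cE_2^n&=\sum_{j=2}^n\int_{I_j}e^{-(t_n-s)A}\big[f_M(P_Mu(t_{j-1}))-P_MF(t_{j-1})\big]\,\dd s,\\
\cE_3^n&=\sum_{j=2}^n\int_{I_j}e^{-(t_n-s)A}\big[f_M(U_M^{j-1})-f_M(P_Mu(t_{j-1}))\big]\,\dd s,\\
\cE_4^n&=\sum_{j=2}^n\int_{I_j}e^{-(t_n-s)A}\big[F(s)-F(t_{j-1})\big]\,\dd s .
\end{align*}

We have $\delta^1=-P_M\int_0^{t_1}e^{-(t_1-s)A}F(s)\,\dd s-(1-\chi)P_MZ(t_1)$. By \eqref{R1} and \eqref{M1}, the integral has norm at most $C\tau_1w(t_1)\le C\tau$. Next,
\[
\E\|e^{-(t_n-t_1)A}Z(t_1)\|^2\le C\tau_1t_n^{\alpha-1}.
\]
This follows from Assumption \ref{ass}\,(2) if $n=1$, and from \eqref{N1} and $t_n-t_1\ge t_n/2$ if $n\ge2$. Hence
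\begin{equation}\label{E1}
\|\cE_1^n\|_p\le C\tau+C(1-\chi)\tau_1^{\frac12}t_n^{-\frac{1-\alpha}2}.
\end{equation}

Let $\Lambda=\lambda_{M^d+1}\sim M^2$. Splitting the first integral at $s=1/\Lambda$, we find
\[
\int_0^te^{-\Lambda(t-s)}w(s)\,\dd s+\int_0^Te^{-c\Lambda s}w(s)\,\dd s\le C\big(\Lambda^{-1}+\Lambda^{-1-\frac\beta2}\big)\le CM^{-\kappa}.
\]
Also $\|(I-P_M)Z(t)\|_p\le CM^{-\alpha}$ by \eqref{N1}. Therefore
\begin{equation}\label{proj}
\|(I-P_M)u(t)\|_p\le CM^{-\kappa}+\|(I-P_M)e^{-tA}u^0\|_p .
\end{equation}
The last term is at most $Ce^{-\Lambda t/2}w(t)$. Since $t_{j-1}\sim s$ on $I_j$, the Galerkin method satisfies
\begin{equation}\label{E2}
\|\cE_2^n\|_p\le L\sum_{j=2}^n\tau_j\|(I-P_M)u(t_{j-1})\|_p\le CM^{-\kappa}.
\end{equation}

For the collocation method we use $\|g-I_M^*g\|\le CM^{-1}\|\nabla g\|$ for $g\in H_0^1(0,1)$, which is \cite[Theorem 11.8]{Kress} applied to the odd extension of $g$. Taking $g=f(V)-f(0)$ gives $\|f_M(V)-P_Mf(V)\|\le CM^{-1}\|\nabla V\|$ for $V\in S_M$. Moreover, by \eqref{N1}, \eqref{R1} and \eqref{R2},
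\[
\|\nabla P_Mu(t)\|_p\le CM^{1-\alpha}+C\min\{Mw(t),\,t^{\frac{\beta-1}2}\}.
\]
So the additional contribution to \eqref{E2} is at most
\[
CM^{-\alpha}+C\int_0^{TM^{-2}}w(t)\,\dd t+CM^{-1}\int_{TM^{-2}}^Tt^{\frac{\beta-1}2}\,\dd t .
\]
This is $O(M^{-\kappa})$ unless $(\alpha,\beta)=(1,-1)$, in which case it is $O(M^{-1}\log(1+M))$.

In both methods, $\|f_M(V)-f_M(V')\|\le L\|V-V'\|$ on $S_M$. For collocation this follows from the discrete Parseval identity $\|V\|^2=\frac1{M+1}\sum_{m=1}^MV(\frac m{M+1})^2$. Hence
\begin{equation}\label{E3}
\|\cE_3^n\|_p\le L\sum_{j=2}^n\tau_j\|\delta^{j-1}\|_p .
\end{equation}

\subsection{Estimation of $\cE_4^n$}

\begin{lemma}\label{quad}
Under Assumption \ref{ass} and \eqref{mesh}, $\|\cE_4^n\|_p\le C\varrho(\tau)$ for $2\le n\le N$.
\end{lemma}

\begin{proof}
For $s\in I_j$ and a function $g$ of time, denote the error of linear interpolation by
\[
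\cD_sg=g(s)-g(t_{j-1})-\frac{s-t_{j-1}}{\tau_j}\big(g(t_j)-g(t_{j-1})\big).
\]
It combines three values of $g$ with coefficients of modulus at most one. For $g\in C^2(I_j)$ it also equals $\int_{I_j}k_s(t)g''(t)\,\dd t$ with $|k_s|\le\tau_j$. We write
\begin{equation}\label{split}
\cE_4^n=\sum_{j=2}^n\mathcal S_j\big(F(t_j)-F(t_{j-1})\big)+\sum_{j=2}^n\int_{I_j}e^{-(t_n-s)A}\cD_sF\,\dd s=:\cE_{4,1}^n+\cE_{4,2}^n,
\end{equation}
where $\mathcal S_j=\tau_j\int_0^1\theta\,e^{-(t_n-t_{j-1}-\theta\tau_j)A}\,\dd\theta$.

\medskip
\emph{Step 1: the telescoping part.} Put $H_j=F(t_j)-F(t_n)$. Summation by parts gives
\[
\cE_{4,1}^n=-\mathcal S_2H_1-\sum_{j=2}^{n-1}(\mathcal S_{j+1}-\mathcal S_j)H_j,
\]
and $\|\mathcal S_2H_1\|_p\le C\tau_2w(t_1)\le C\tau$. By convexity, $0\le e^{-a\lambda}-e^{-a'\lambda}\le(a'-a)/a'$ for $0\le a<a'$. Hence, in the operator norm,
\[
\|\mathcal S_{j+1}-\mathcal S_j\|\le(\tau_{j+1}-\tau_j)+\frac{\tau_j\tau_{j+1}}{t_n-t_j}.
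\]
Using \eqref{R1} and $\tau_jw(t_j)\le C\tau$, we obtain
\[
\|\cE_{4,1}^n\|_p\le C\tau+C\sum_{j=2}^{n-1}(\tau_{j+1}-\tau_j)w(t_j)+C\tau\,t_n^{-\frac\alpha2}\sum_{j=2}^{n-1}\tau_{j+1}(t_n-t_j)^{\frac\alpha2-1}.
\]
The second sum is at most $\int_0^{t_n}(t_n-s)^{\alpha/2-1}\dd s\le Ct_n^{\alpha/2}$. If $\beta\ge0$, the first sum is at most $C\tau_n\le C\tau$. If $\beta<0$, then $w(t_j)\le C(\tau_{j+1}/\tau)^{\beta/(2\gamma)}$. Since the stepsizes are nondecreasing and $\beta/(2\gamma)>-1$, the first sum is then at most $C\int_0^{C\tau}(h/\tau)^{\beta/(2\gamma)}\dd h\le C\tau$. Thus $\|\cE_{4,1}^n\|_p\le C\tau$.

\medskip
\emph{Step 2: decomposition by time lag.} Fix $j\ge2$ and $s\in I_j$, and put
\[
\Phi_s(y)=\cD_s\big[t\mapsto f(y+Z(t))\big].
\]
By \eqref{R2},
\begin{equation}\label{freeze}
\|\cD_sF-\Phi_s(v(t_{j-1}))\|_p\le C\int_{I_j}\|\partial_tv\|_p\,\dd t\le C\tau_jt_j^{\frac\beta2-1}.
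\end{equation}
Let $i_j\ge1$ be the smallest integer with $2^{i_j}\ge j$. Define
\[
r_{-1}=t_j,\qquad r_i=t_{\max\{j-2^i,0\}},\qquad y_i=\E_{r_i}v(t_{j-1})\qquad(0\le i\le i_j).
\]
Then $r_0=t_{j-1}$, $y_0=v(t_{j-1})$ and $r_{i_j}=0$. By \eqref{M1} and \eqref{M2},
\begin{equation}\label{lag}
c\,2^i\tau_j\le t-r_i\le2^i\tau_j\qquad(t\in I_j,\ 1\le i\le i_j).
\end{equation}
Since $\Phi_s(y_0)$ is $\cF_{r_{-1}}$-measurable, we have the telescoping identity
\begin{equation}\label{tele}
\Phi_s(y_0)=\sum_{i=0}^{i_j}(\E_{r_{i-1}}-\E_{r_i})\Phi_s(y_i)
+\sum_{i=0}^{i_j-1}\E_{r_i}\big[\Phi_s(y_i)-\Phi_s(y_{i+1})\big]+\E_0\Phi_s(y_{i_j}).
\end{equation}

\medskip
\emph{Step 3: the last two parts of \eqref{tele}.} By \eqref{R3}, $[y_i-y_{i+1}]_{2p}\le C2^i\tau_j$. In particular, the term $i=0$ of the second sum has norm at most $C\tau_j$. For $i\ge1$, apply Lemma \ref{gauss} with $r=r_i$, $m=2$ and
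\[
g(z)=f(y_i+z)-f(y_{i+1}+z),\qquad\sup\nolimits_z|g|\le L|y_i-y_{i+1}| .
\]
H\"older's inequality in $\omega$, for fixed $x$, and \eqref{lag} give
\[
\big[\E_{r_i}[\Phi_s(y_i)-\Phi_s(y_{i+1})]\big]_p\le C\tau_j^2(2^i\tau_j)^{-2}[y_i-y_{i+1}]_{2p}\le C2^{-i}\tau_j .
\]
The Lipschitz bound of Lemma \ref{gauss}, with $r=0$ and $g(z)=f(y_{i_j}+z)$, gives
\[
[\E_0\Phi_s(y_{i_j})]_p\le C\tau_j\int_{I_j}t^{-2}\|\varsigma_t\|\,\dd t\le C\tau_jt_j^{\frac\alpha2-1}.
\]
By \eqref{M1} and $\gamma+\beta/2>0$, these terms and \eqref{freeze} together contribute to $\|\cE_{4,2}^n\|_p$ at most
\[
C\sum_{j=2}^n\tau_j^2\big(1+t_j^{\frac\alpha2-1}+t_j^{\frac\beta2-1}\big)\le C\tau .
\]

\medskip
\emph{Step 4: the martingale part.} Put $J_{j,i}=(r_i,r_{i-1}]$. By \eqref{CO} and the stochastic Fubini theorem, the first sum in \eqref{tele} contributes $\sum_{i\ge0}\mathcal M_i$ to $\cE_{4,2}^n$, where
\[
\mathcal M_i=\sum_j\int_{J_{j,i}}\Psi_{j,i}(r)\,\dd W(r),\qquad
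\Psi_{j,i}(r)=\int_{I_j}e^{-(t_n-s)A}\cD_sB_{y_i,r}\,\dd s .
\]
Here $j$ ranges over $2\le j\le n$ with $i_j\ge i$. The integrands are adapted because $y_i$ is $\cF_{r_i}$-measurable. We claim that, for $s\in I_j$,
\begin{equation}\label{claim}
\int_{J_{j,i}}\tn{e^{-\sigma A}\cD_sB_{y_i,r}}^2\,\dd r\le C8^{-i}\tau_j\Big(\frac{\varrho(\tau_j)^2}{\tau_j^2}\Theta(\sigma)+t_j^{\beta-1}\Big).
\end{equation}
Note that $\|\nabla y_i\|_p^2\le Ct_j^{\beta-1}$ by \eqref{R2}. For $i\le1$, estimate the three terms of $\cD_s$ separately by Lemma \ref{HS} with $m=0$. Each vanishes unless $0<t-r\le2\tau_j$, so \eqref{rho} gives \eqref{claim}. For $i\ge2$, \eqref{lag} gives $t-r\sim2^i\tau_j$ for $t\in I_j$ and $r\in J_{j,i}$. The second-derivative form of $\cD_s$ and Lemma \ref{HS} with $m=2$ then give the factor $\tau_j^4(2^i\tau_j)^{-4}=16^{-i}$. Since $|J_{j,i}|\le2^i\tau_j$ and $\varrho(h)/h$ is nonincreasing, \eqref{claim} follows.

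For fixed $i$, a point $r\in(t_{k-1},t_k]$ lies in $J_{j,i}$ only if $k\le j<k+2^i$. So it lies in at most $2^i$ of these intervals. By \eqref{bdg}, the Cauchy--Schwarz inequality in $j$ and in $s$, and \eqref{claim},
\begin{align*}
\|\mathcal M_i\|_p^2
&\le C2^i\sum_j\int_{J_{j,i}}\tn{\Psi_{j,i}(r)}^2\,\dd r
\le C2^i\sum_j\tau_j\int_{I_j}\int_{J_{j,i}}\tn{e^{-(t_n-s)A}\cD_sB_{y_i,r}}^2\,\dd r\,\dd s\\
&\le C4^{-i}\sum_j\int_{I_j}\big(\varrho(\tau_j)^2\Theta(t_n-s)+\tau_j^2t_j^{\beta-1}\big)\,\dd s
\le C4^{-i}\big(\varrho(\tau)^2+\tau^2\big).
\end{align*}
The last inequality uses \eqref{M1} and $2\gamma+\beta>0$. Since $\tau\le C\varrho(\tau)$, summing over $i$ gives $\sum_i\|\mathcal M_i\|_p\le C\varrho(\tau)$. Together with Steps 1 and 3, this proves the lemma.
\end{proof}

\subsection{Completion of the proof}

Let
\[
g_n=\varrho(\tau)+M^{-\kappa}+(1-\chi)\tau_1^{\frac12}t_n^{-\frac{1-\alpha}2},
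\]
with the additional logarithm in the exceptional case of Theorem \ref{thm2}. Inserting \eqref{E1}, \eqref{E2}, \eqref{E3} and Lemma \ref{quad} into \eqref{erreq} gives
\[
\|\delta^n\|_p\le Cg_n+L\sum_{j=2}^n\tau_j\|\delta^{j-1}\|_p .
\]
By the discrete Gronwall inequality and \eqref{M1}, $\|\delta^n\|_p\le Cg_n+C\sum_{j=2}^n\tau_jg_{j-1}\le Cg_n$. Adding \eqref{proj} proves Theorems \ref{thm1} and \ref{thm2}. \qed

\section{Lower bounds}\label{sec:lower}

\subsection{Proof of Theorem \ref{thm3}}

As in \cite{CC,DGK}, we bound from below the part of the solution that the samples cannot determine. Here we detect that part with products of two Gaussian variables. Constants in this proof depend only on $d$ and $T$.

Divide $[T/2,T]$ into $2N$ intervals of length $h=T/(4N)$. At least $N$ of the open intervals contain no sampling point. Let $J=(a,a+h)$ be one of these, and let $k$ satisfy $\mu_k>0$ and $\lambda_k\le N$. Write $Z_k=(Z,\phi_k)$, and put
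\[
\psi_0(t)=\mathbf 1_J(t)\sin\frac{\pi(t-a)}h,\qquad g=\psi_0'+\lambda_k\psi_0,\qquad s_k^2=\E Z_k(a)^2\sim\frac{\mu_k}{\lambda_k}.
\]
Then $\|g\|_{L^2(J)}^2\sim1/h$. Define independent standard normal variables
\[
\xi=\|g\|_{L^2(J)}^{-1}\int_Jg\,\dd W_k,\qquad\eta=Z_k(a)/s_k .
\]
Their covariances with $Z_k(t)$ are
\[
\psi(t):=\E[\xi Z_k(t)]=\frac{\sqrt{\mu_k}\,\psi_0(t)}{\|g\|_{L^2(J)}},\qquad
0\le\tilde\psi(t):=\E[\eta Z_k(t)]\le s_ke^{-\lambda_k|t-a|},
\]
with equality in the last bound for $t\ge a$. Hence, with $L^1=L^1(0,T)$,
\begin{equation}\label{psi}
\|\psi\|_{L^1}\ge c\sqrt{\mu_k}\,h^{\frac32},\qquad
\int_0^T\psi\tilde\psi\,\dd t\ge cs_k\|\psi\|_{L^1},\qquad
\|\tilde\psi\|_{L^1}\le\frac{2s_k}{\lambda_k}.
\end{equation}

Since $\psi$ vanishes outside $J$, the variable $\xi$ is independent of the Gaussian family formed by all $Z(t)$, $t\notin J$, and the variables $\xi$ of the other pairs $(J,k)$. We may assume $\|Y\|_2<\infty$. The products $\xi\eta$, indexed by $(J,k)$, are then orthonormal and orthogonal to $(Y,\phi_1)$. With $X=(u(T),\phi_1)$, Bessel's inequality gives
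\begin{equation}\label{bessel}
\|u(T)-Y\|_2^2\ge\sum_{J,k}\big(\E[X\xi\eta]\big)^2 .
\end{equation}

Write $Z=Z^\perp+(\xi\psi+\eta\tilde\psi)\phi_k$, where $Z^\perp$ is independent of $(\xi,\eta)$. For fixed $Z^\perp$, varying $(\xi,\eta)$ perturbs \eqref{mild} in $L^\infty((0,T)\times\cO)$. All derivatives of $f$ are bounded, so $u$ depends smoothly on $(\xi,\eta)$, with bounded first and second derivatives. Gaussian integration by parts gives $\E[X\xi\eta]=\E\,\partial_\xi\partial_\eta X$.

The derivative $u_\xi$ solves $u_\xi=\psi\phi_k+\int_0^te^{-(t-s)A}f'(u)u_\xi\,\dd s$, and $u_\eta$ solves the same equation with $\tilde\psi$. Since $|f'|\le1$ and $e^{-tA}$ is a contraction on $L^\infty(\cO)$, Gronwall's inequality gives
\[
|u_\xi-\psi\phi_k|\le C\|\psi\|_{L^1},\qquad|u_\eta-\tilde\psi\phi_k|\le C\|\tilde\psi\|_{L^1}.
\]
Therefore $\int_0^T\|u_\xi u_\eta-\psi\tilde\psi\phi_k^2\|_{L^\infty(\cO)}\dd t\le C\|\psi\|_{L^1}\|\tilde\psi\|_{L^1}$. The mixed derivative solves $(\partial_t+A-f'(u))u_{\xi\eta}=f''(u)u_\xi u_\eta$ with zero initial value. By duality,
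\[
\partial_\xi\partial_\eta X=\int_0^T\big(f''(u)u_\xi u_\eta,\,z\big)\,\dd t,\qquad
-\partial_tz+Az=f'(u)z,\quad z(T)=\phi_1 .
\]
The comparison principle gives $c\phi_1\le z\le C\phi_1$.

We have $0<f''(u)=\epsilon^2(\epsilon^2+u^2)^{-3/2}\le1/\epsilon$. Also $\E Z(t,x)^2\le C\epsilon^2$, so the pointwise bound \eqref{point} in the Appendix, with $\bar u=0$, gives $\E u(t,x)^2\le C\epsilon^2$. Jensen's inequality then yields $\E f''(u(t,x))\ge c/\epsilon$. Finally, $(\phi_k^2,\phi_1)\ge c$, because $\int_0^12\sin^2(m\pi x)\sin(\pi x)\,\dd x\ge2/\pi$ for every integer $m\ge1$. With \eqref{psi}, these facts give
\[
\E[X\xi\eta]\ge\frac c\epsilon\int_0^T\psi\tilde\psi\,\dd t-\frac C\epsilon\|\psi\|_{L^1}\|\tilde\psi\|_{L^1}
\ge\frac{s_k\|\psi\|_{L^1}}\epsilon\Big(c-\frac C{\lambda_k}\Big).
\]
If $\lambda_k\ge\Lambda_0$ and $\Lambda_0$ is large enough, the right-hand side is at least $c\epsilon^{-1}\mu_k\lambda_k^{-1/2}h^{3/2}$. Summing the squares in \eqref{bessel} over $N$ intervals and over these $k$ proves \eqref{lower}. \qed

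\subsection{Optimality of the rates}\label{sec:sharp}

\emph{Temporal rates.} The function $f$ in Theorem \ref{thm3} is $1$-Lipschitz, and it satisfies (S) with $L=\max\{1,1/\epsilon\}$. Let $N\sim1/\tau$ be large. The following noises satisfy Assumption \ref{ass}\,(2), and (P) where indicated, with $K$ independent of $N$. Unlisted $\mu_k$ are zero.
\begin{enumerate}
\item For white noise, or one fixed mode with $\lambda_k\ge\Lambda_0$, the bound \eqref{lower} is at least $c/N$. This covers all entries with $\varrho(\tau)=\tau$.
\item For one mode with $N/4\le\lambda_k\le N$ and $\mu_k=\lambda_k^{1-\alpha}$, it is at least $cN^{-(1+\alpha)/2}$.
\item Let $d=1$, $\alpha<\frac12$, and $\mu_k=\lambda_k^{1/2-\alpha}$ for $N/4\le\lambda_k\le N$. Then (P) holds, and the bound is at least $cN^{-3/4-\alpha/2}$.
\item Let $\alpha\le\frac12$, and $\mu_k=\lambda_k^{1-\alpha}$ for one $k$ in each nonempty block $\mathcal K_\Lambda$. The bound is at least $cN^{-1/2-\alpha}$ if $\alpha<\frac12$, and $cN^{-1}\sqrt{\log N}$ if $\alpha=\frac12$.
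\item Let $d=1$, $\alpha\le\frac14$, and $\mu_k=\lambda_k^{1/2-\alpha}$ for all $k$. Then (P) holds. The bound is at least $cN^{-3/4-\alpha}$ if $\alpha<\frac14$, and $cN^{-1}\sqrt{\log N}$ if $\alpha=\frac14$.
\end{enumerate}
Examples 1, 4 and 5 are fixed problems satisfying (S). In Examples 2 and 3 the problem depends on $N$, but $K$ and the Lipschitz constant of $f$ do not. They show that the first row of Table \ref{tab} cannot be improved with a constant of the kind in Theorem \ref{thm1}.

\medskip
\emph{Spatial rate and range of $\beta$.} Let $\cO=(0,1)^d$ and $k=M^d+1$. Take $f=0$, $u^0=0$ and the single mode $\mu_k=\lambda_k^{1-\alpha}$. Then every $S_M$-valued approximation has error at least $\|(I-P_M)Z(T)\|_2\ge cM^{-\alpha}$. White noise gives $cM^{-1/2}$ in the same way.

Next take $W=0$, $f(z)=|z|$ and $u^0=\lambda_k^{-\beta/2}\phi_k$, which has unit norm in $\dot H^\beta$. Then $U_M^n=0$ for all $n$. Put $m=\int_0^T(|u|,\phi_1)\,\dd t$. The function $q=u-e^{-tA}u^0$ is nonnegative, and $(q(t),\phi_1)\le m$. Hence
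\[
(1+T)m\ge\int_0^T(|e^{-tA}u^0|,\phi_1)\,\dd t\ge c\lambda_k^{-1-\frac\beta2},\qquad
(u(T),\phi_1)\ge e^{-\lambda_1T}m\ge cM^{-2-\beta}.
\]
So $\kappa=\min\{\alpha,2+\beta\}$ is optimal. For $\beta\le-2$, the method does not converge uniformly on the unit ball of $\dot H^\beta$.

\section{Conclusions}\label{sec:concl}

For Lipschitz drifts and initial data in $\dot H^\beta$ with $\beta>-2$, the modified exponential Euler method has temporal order exactly one for space-time white noise, for trace-class noise, and for power-law noises in dimensions $d\ge2$. For the remaining noises, Table \ref{tab} gives the optimal rates. No method using the same samples has a better worst-case rate.

The results have the following limits. Unlike \cite{GLW}, we assume nondecreasing stepsizes, which is needed in Step 1 of Lemma \ref{quad}. The gain from a Lipschitz $f'$ and the lower bounds are proved only on cubes. The error is measured in $L^p(\Omega;L^2(\cO))$ at each time level, whereas \cite{DGK} also treats uniform norms and, for a splitting scheme, superlinear drifts. Our spatial lower bounds concern the $L^2(\cO)$ error of spectral approximations, and do not apply to the nodal error of the different scheme in \cite{AGK}.

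\section*{Appendix: Proof of Proposition \ref{reg}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A.1\quad Existence and uniqueness}

We have $\|e^{-tA}u^0\|_p+\|Z(t)\|_p\le Cw(t)$, and $w$ is integrable because $\beta>-2$. The right-hand side of \eqref{mild} therefore maps the adapted processes in $L^1(0,T;L^p(\Omega;L^2(\cO)))$ into themselves. It is a contraction for the norm $\int_0^Te^{-2Lt}\|\cdot\|_p\,\dd t$. This gives a unique solution, defined for every $t>0$ by \eqref{mild}. Gronwall's inequality yields $\|u(t)\|_p\le Cw(t)$, and the first bound in \eqref{R1} follows.

\subsection*{A.2\quad Regularity}

The smoothing property of the semigroup gives
\[
\|\nabla v(t)\|_p\le Ct^{\frac{\beta-1}2}+C\int_0^t(t-s)^{-\frac12}w(s)\,\dd s\le Ct^{\frac{\beta-1}2}.
\]
For $t/2\le s<t$, the inequality $\|(e^{-hA}-I)g\|\le h^{1/2}\|\nabla g\|$ then gives
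\[
\|v(t)-v(s)\|_p\le(t-s)^{\frac12}\|\nabla v(s)\|_p+C(t-s)w(s)\le C(1-s/t)^{\frac12}w(s).
\]
Together with \eqref{N2}, this proves the second bound in \eqref{R1} for $s\ge t/2$. For $s<t/2$ it follows from the first bound, since $w(t)\le Cw(s)$.

Thus $F$ is integrable and locally H\"older continuous on $(0,T]$, with values in the space $L^p(\Omega;L^2(\cO))$, on which $e^{-tA}$ is analytic. For such a forcing the mild solution is continuously differentiable on $(0,T]$; see \cite[Section 4.3]{Pazy}. Its derivative is
\[
\partial_tv(t)=-Ae^{-tA}u^0+e^{-tA}F(t)+\int_0^tAe^{-(t-s)A}\big(F(t)-F(s)\big)\,\dd s .
\]
Hence
\[
\|\partial_tv(t)\|_p\le Ct^{\frac\beta2-1}+Cw(t)+Ct^{-\frac\alpha2}\int_0^t(t-s)^{\frac\alpha2-1}w(s)\,\dd s\le Ct^{\frac\beta2-1},
\]
which completes \eqref{R2}.

Finally, let $\bar u$ be the solution with $W=0$ and the same initial value. It is $\cF_0$-measurable. Since $G_t\ge0$, almost everywhere in $(\omega,x)$ we have
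\[
|u-\bar u|(t)\le|Z(t)|+L\int_0^te^{-(t-s)A}|u-\bar u|(s)\,\dd s .
\]
Iterating this inequality gives
\begin{equation}\label{point}
|u-\bar u|(t)\le|Z(t)|+L\int_0^te^{L(t-s)}e^{-(t-s)A}|Z(s)|\,\dd s .
\end{equation}
Since $[Z(t)]_{2p}\le C\|\varsigma_t\|\le C$, it follows that $[u(t)-\bar u(t)]_{2p}\le C$. Now
\[
v(t)-\E_rv(t)=\int_r^te^{-(t-s)A}(I-\E_r)\big[f(u(s))-f(\bar u(s))\big]\,\dd s,
\]
and \eqref{R3} follows. \qed

\end{document}
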